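\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ga}{\mathfrak a}
\newcommand{\gc}{\mathfrak c}
\newcommand{\gd}{\mathfrak d}
\newcommand{\gee}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\gh}{\mathfrak h}
\newcommand{\gi}{\mathfrak i}
\newcommand{\gl}{\mathfrak l}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gn}{\mathfrak n}
\newcommand{\go}{\mathfrak o}
\newcommand{\gr}{\mathfrak r}
\newcommand{\gs}{\mathfrak s}
\newcommand{\gt}{\mathfrak t}
\newcommand{\gu}{\mathfrak u}
\newcommand{\gv}{\mathfrak v}
\newcommand{\gw}{\mathfrak w}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
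\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title{Complete homogeneous para-K\"ahler Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A para-K\"ahler manifold has two transversal Lagrangian foliations whose
leaves are flat and totally geodesic. Alekseevsky, Medori and Tomassini
described the para-K\"ahler Einstein manifolds which are homogeneous
under a semisimple Lie group. The leaves of all their manifolds are
complete.

We consider homogeneous para-K\"ahler manifolds $M=G/H$ of an arbitrary
connected Lie group. If the leaves are complete, we prove that $M$ fibres
over a hyperbolic adjoint orbit of the semisimple quotient of $G$, and
that the Ricci form is the pull-back of the symplectic form of this
orbit. In particular, such a manifold is Ricci-flat if and only if the
radical of $G$ is transitive. For an Einstein metric with non-zero scalar
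curvature, the completeness of one leaf already forces $G$ to be
semisimple. Finally, we classify all geodesically complete homogeneous
para-K\"ahler Einstein manifolds with non-zero scalar curvature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}
A {\bf para-K\"ahler structure} on a connected $2n$-dimensional manifold
$M$ consists of a pseudo-Riemannian metric $g$ and a parallel
skew-symmetric field of endomorphisms $K$ with $K^2=1$. The
eigendistributions $T^\pm$ of $K$ are integrable, and they are Lagrangian
for the symplectic form $\omega=g(K\cdot,\cdot)$. Their leaves are totally
geodesic and flat. We call $M$ {\bf leaf-complete} if the leaves of both
distributions are geodesically complete. This means that the null
geodesics tangent to $T^+$ or to $T^-$ are defined for all time.

Throughout the paper, a {\bf homogeneous para-K\"ahler manifold} is a
coset space $M=G/H$ of a connected Lie group $G$ which acts almost
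effectively and preserves $(g,K)$. We do not assume that $G/H$ is
reductive. We denote by $\gh\subset\fg$ the Lie algebras of $H\subset G$
and by $\fg^\pm\subset\fg$ the preimages of the subspaces
$T_o^\pm\subset T_oM=\fg/\gh$. They are subalgebras, with
$\fg^++\fg^-=\fg$ and $\fg^+\cap\fg^-=\gh$.

Suppose that $\fg$ is semisimple and that $z\in\fg$ is {\bf hyperbolic},
that is, $\ad z$ is diagonalizable over $\R$. The sums of the eigenspaces
of $\ad z$ with non-negative and with non-positive eigenvalues are two
opposite parabolic subalgebras $\fg^\pm$. They define an invariant
para-complex structure $K$ on the adjoint orbit of $z$ and on its
coverings $G/H$. By the main theorem of Alekseevsky, Medori and Tomassini
\cite{AMT}, for each $\lambda\ne0$ exactly one invariant metric $g$ makes
$(g,K)$ para-K\"ahler with $\Ric=\lambda g$, and a semisimple group has no
other homogeneous para-K\"ahler Einstein manifolds. We call these
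manifolds {\bf standard}. Our aim is to remove the assumption that $G$ is
semisimple.

The paper is arranged as follows. Section 2 reviews earlier work. In
section 3 we obtain the Koszul formula for the Ricci form without a
reductive decomposition. In section 4 we express leaf-completeness in
terms of the coadjoint action. Section 5 contains the proof of the
following structure theorem, which does not use the Einstein equation.

\begin{thm}\label{A}
Let $M=G/H$ be a leaf-complete homogeneous para-K\"ahler manifold. Let
$\gr$ be the radical of $\fg$, let $X\mapsto\bar X$ be the projection onto
$\bar\fg=\fg/\gr$, and let $\bar B$ be the Killing form of $\bar\fg$. There
is a unique element $z\in\bar\fg$ such that the Ricci form is given by
$$
\rho_o(X,Y)=-\bar B(z,[\bar X,\bar Y]),\qquad X,Y\in\fg .
$$
This element is hyperbolic, with rational eigenvalues. Its centralizer is
$\bar\gh$, and the parabolic subalgebras which it defines are
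$\bar\fg^\pm$.

Consequently $aH\mapsto\Ad_az$ is a para-holomorphic fibration of $M$ over
the adjoint orbit of $z$. The connected components of its fibres are the
orbits of the radical of $G$, and their tangent spaces form the kernel of
the Ricci tensor.
\end{thm}

Section 6 is devoted to Einstein metrics. Its first result extends the
theorem of \cite{AMT} to arbitrary groups and to the Einstein constant
zero.

\begin{thm}\label{B}
Let $M=G/H$ be a homogeneous para-K\"ahler manifold.
\begin{enumerate}
\item[1)] If $\Ric=\lambda g$ with $\lambda\neq0$, the following
conditions are equivalent:
\begin{enumerate}
\item[i)] some leaf of $T^+$ or of $T^-$ is complete;
\item[ii)] $M$ is leaf-complete;
\item[iii)] $G$ is unimodular and the Killing form of $\fg$ is
non-degenerate on $\gh$;
\item[iv)] $G$ is semisimple and $M$ is standard.
\end{enumerate}
\item[2)] If $M$ is leaf-complete, then it is Ricci-flat if and only if
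the radical of $G$ acts transitively.
\end{enumerate}
\end{thm}

Most standard manifolds are not geodesically complete. A pair of opposite
parabolic subalgebras of a real simple Lie algebra is determined by a set
$\Pi^1$ of {\bf crossed} simple roots of the restricted root system
$\Sigma$, namely those which do not vanish on $z$. The {\bf mark} of a
simple root is its coefficient in the highest root of $\Sigma$.

\begin{thm}\label{C}
A homogeneous para-K\"ahler Einstein manifold $G/H$ with non-zero scalar
curvature is geodesically complete if and only if it is standard and each
simple ideal of $\fg$ satisfies one of the following conditions:
\begin{enumerate}
\item[a)] $\Pi^1$ consists of one root, with mark $1$ or $2$;
\item[b)] $\Pi^1$ consists of two roots with mark $1$, which are exchanged
by an automorphism of the Dynkin diagram of $\Sigma$;
\item[c)] $\Sigma$ has type $G_2$ and $\Pi^1$ consists of the short simple
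root.
\end{enumerate}
\end{thm}

The examples which close the paper show that the completeness assumptions
in Theorems \ref{A} and \ref{B} cannot be omitted. We do not classify the
manifolds with incomplete leaves. In the Ricci-flat case we reduce the
problem to solvable groups, but give no list.

\section{A survey of related results.}
\subsection{Semisimple groups.}
Kaneyuki \cite{Ka} introduced the description of a homogeneous
para-K\"ahler manifold by the triple $(\fg^+,\fg^-,\omega)$, called a weak
dipolarization. Hou, Deng, Kaneyuki and Nishiyama \cite{HDKN} related these
triples to hyperbolic orbits when $\fg$ is semisimple. We use the following
part of their result, which is also recalled in \cite{AMT}.

\begin{thm}[\cite{HDKN}]\label{HDKN}
If $G/H$ is a homogeneous para-K\"ahler manifold of a semisimple group,
then $\gh$ is the centralizer of a semisimple element of $\fg$.
\end{thm}

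The invariant para-K\"ahler structures on these spaces are described in
\cite{AM}, and the Einstein ones in \cite{AMT}. For a recent application
see \cite{AMM}.

\subsection{Other groups.}
The results known to us concern left-invariant structures on Lie groups.
Many constructions are given in \cite{BB}. Rossi \cite{Ro} constructs
para-K\"ahler Einstein metrics with non-zero scalar curvature on solvable
groups. Conti and Rossi \cite{CR} prove that a left-invariant para-K\"ahler
metric is Ricci-flat if the group is nilpotent, and has zero scalar
curvature if the group is unimodular. Corollary \ref{unimod} below contains
both statements.

\subsection{The K\"ahler case.}
Theorem \ref{A} is modelled on the fibration of Hano and Kobayashi
\cite{HK} and on the theorem of Dorfmeister and Nakajima \cite{DN}, which
settled the conjecture of Vinberg and Gindikin on homogeneous K\"ahler
manifolds. The implication iii)$\Rightarrow$iv) of Theorem \ref{B} is an
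analogue of a theorem of Hano \cite{Ha}: a unimodular group which acts
effectively and transitively on a K\"ahler manifold with non-degenerate
Ricci tensor is semisimple. The K\"ahler proofs rely on the positivity of
the metric, and Hano's statement is false if it is transferred word for
word (see subsection \ref{examples}).

\subsection{Completeness.}
The condition in Lemma \ref{puk} is Pukanszky's condition on a
polarization, whose geometric meaning is well known \cite{DET}. The study
of transitive affine actions by means of algebraic hulls goes back to
Auslander \cite{Au}. Proposition \ref{crit} adapts the determinant
arguments of Helmstetter \cite{He} and of Goldman and Hirsch \cite{GH}. The
incomplete geodesics in section 6 come from the Euler equation on
$\mathfrak{sl}_2(\R)$, whose blow-up is studied in \cite{GL} and \cite{BM}.

\section{The Ricci form and the Koszul form.}
\subsection{The Ricci form.}
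We put $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and
$\Ric(Y,Z)=\tr(V\mapsto R(V,Y)Z)$. The {\bf Ricci form} is
$\rho=\Ric(K\cdot,\cdot)$. Curvature operators preserve the isotropic
distributions $T^\pm$, so the symmetry in pairs gives $R(T^\pm,T^\pm)=0$
and $\Ric(T^\pm,T^\pm)=0$. For $X,V\in T^+$ and $Y\in T^-$, the Bianchi
identity reduces to $R(V,Y)X=R(X,Y)V$. Taking the trace in $V$, we obtain
\begin{equation}\label{ricci}
\rho(X,Y)=\tr_{T^+}R(X,Y).
\end{equation}
The Einstein equation is equivalent to $\rho=\lambda\omega$.

\begin{rem}{\rm
If $\lambda\ne0$, every Killing field $\xi$ preserves $K$. Indeed, for
$g$-dual bases $e_i$ of $T^+$ and $e^i$ of $T^-$, formula \eqref{ricci}
gives $\sum R(e_i,e^i)=\lambda K$. So the parallel tensor
$\mathcal L_\xi K$ commutes with $K$. It also anticommutes with $K$, since
$K^2=1$, and hence it vanishes. Thus Theorem \ref{B} 1) and Theorem \ref{C}
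apply to any connected transitive group of isometries.}
\end{rem}

\subsection{The Koszul form of a homogeneous manifold.}
The next lemma is a version of the Koszul formula of \cite{AMT} which does
not need a reductive decomposition. Our $\psi$ is one half of the form
used there.

\begin{lemma}\label{koszul}
There is a linear form $\psi$ on $\fg$, the {\bf Koszul form}, such that
$$
\psi(X)=\tr_{\fg/\fg^-}\ad X\quad(X\in\fg^-),\qquad
\psi(X)=-\tr_{\fg/\fg^+}\ad X\quad(X\in\fg^+).
$$
It satisfies $\rho_o(X,Y)=-\psi([X,Y])$ for all $X,Y\in\fg$.
\end{lemma}
\begin{proof}
Let $X^*$ be the vector field on $M$ generated by $X\in\fg$. The operator
$\Lambda(X):v\mapsto\nabla_vX^*$ on $T_oM$ is skew-symmetric and commutes
with $K$. We have the usual identities \cite[Ch.~X]{KN}
\begin{gather*}
\Lambda(X)Y^*_o-\Lambda(Y)X^*_o=[X,Y]^*_o,\\
R(X^*,Y^*)_o=[\Lambda(X),\Lambda(Y)]-\Lambda([X,Y]).
\end{gather*}
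Put $\psi(X)=\tr_{T^+}\Lambda(X)=-\tr_{T^-}\Lambda(X)$. If $X\in\fg^\pm$,
then $\Lambda(Y)X_o^*\in T^\pm_o$. So the first identity shows that
$\Lambda(X)$ and $\ad X$ induce the same operator on
$T_oM/T^\pm_o=\fg/\fg^\pm$. This gives the two trace formulas. The formula
for $\rho$ follows from the second identity and \eqref{ricci}.
\end{proof}

\section{Complete leaves.}
\subsection{The Pukanszky condition.}
Completeness is not affected by coverings, so in this section we take $G$
simply connected and $H$ connected. We regard $\omega$ as a $2$-cocycle on
$\fg$ with kernel $\gh$.

A {\bf primitive} of $\omega$ is a central extension $\gee\to\fg$, possibly
with zero kernel, together with a form $f\in\gee^*$ such that
$\omega(X,Y)=-f([X,Y])$ on $\gee$. The one-dimensional extension defined by
the cocycle $-\omega$ always provides a primitive. If $\rho=\lambda\omega$
with $\lambda\ne0$, we can also take $\gee=\fg$ and $f=\psi/\lambda$.

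The group $G$ acts on $\gee^*$ by the coadjoint action, and
$X\cdot f=\omega(X,\cdot)$. Let $\gee^\pm\subset\gee$ be the preimages of
$\fg^\pm$, and let $G^\pm\subset G$ be the connected subgroups with Lie
algebras $\fg^\pm$. Since $T^\pm$ are Lagrangian,
$\fg^\pm\cdot f=(\gee^\pm)^\perp\simeq(\fg/\fg^\pm)^*$. Hence $G^\pm$
preserves the $n$-dimensional affine space
$$
A^\pm=f+(\gee^\pm)^\perp ,
$$
and the orbit $G^\pm\cdot f$ is open in it.

\begin{lemma}\label{puk}
The leaves of $T^+$ are complete if and only if $G^+$ is transitive on
$A^+$. The same holds for $T^-$, $G^-$ and $A^-$.
\end{lemma}
\begin{proof}
The group $G$ permutes the leaves transitively, so we consider only the
leaf $F=G^+\cdot o$. The components of the map $\mu(aH)=a\cdot f$ satisfy
$d\mu_Y=\omega(\cdot,Y^*)$ for $Y\in\gee$. Along a geodesic $\gamma$ of $F$
we have
$$
(\mu_Y\circ\gamma)''=\omega(\gamma',\nabla_{\gamma'}Y^*)=0,
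$$
because $\nabla Y^*$ preserves $T^+$. Thus $\mu$ is an affine map from $F$
to $A^+$, and it is a covering of the open orbit $G^+\cdot f$. If $F$ is
complete, the image contains every line through $f$. If the image is $A^+$,
then lines lift to complete geodesics.
\end{proof}

\subsection{A criterion for leaf-completeness.}
\begin{prop}\label{crit}
Suppose that $G$ is unimodular and that some invariant symmetric bilinear
form $\beta$ on $\fg$ is non-degenerate on $\gh$ (this holds trivially if
$\gh=0$). Then $M$ is leaf-complete.
\end{prop}
\begin{proof}
Let $k=\dim\gh$ and fix volume forms on $W=(\gee^+)^\perp$ and on $\fg^+$.
For $a\in A^+$, pull back the volume form of $W$ by the linear map
$$
c_a:\fg^+\to W,\qquad c_a(X)=X\cdot a .
$$
We get an element of $\Lambda^n(\fg^+)^*$. The volume form of $\fg^+$
identifies it with an element $v(a)\in\Lambda^k\fg^+$, which depends
continuously on $a$. It is non-zero exactly when the orbit of $a$ is open.
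Moreover, $v(f)$ spans $\Lambda^k\gh$.

For $x\in G^+$ we have $c_{x\cdot a}=x\circ c_a\circ\Ad_x^{-1}$. Therefore
$$
v(x\cdot a)=\det(x|_W)\,\det(\Ad_x|_{\fg^+})^{-1}\Ad_xv(a)
=\det(\Ad_x|_\fg)^{-1}\Ad_xv(a)=\Ad_xv(a).
$$
Extend $\beta$ to $\Lambda^k\fg$. The function $\beta(v(a),v(a))$ is
$G^+$-invariant and does not vanish at $f$. So every point in the closure
of $G^+\cdot f$ has an open orbit, and this orbit must meet $G^+\cdot f$.
Hence $G^+\cdot f$ is open and closed in $A^+$. The same argument applies
to $G^-$, and Lemma \ref{puk} concludes the proof.
\end{proof}

\section{Homogeneous para-K\"ahler manifolds of an arbitrary Lie group.}
In this section $M$ is leaf-complete and we prove Theorem \ref{A}. The
argument does not use the effectiveness of the action. A central extension
changes neither $\bar\fg$ nor $\rho$, so we replace $\fg$ by $\gee$ and
assume that $f\in\fg^*$.

\subsection{Algebraic hulls.}
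Let $\Gamma$ and $\Gamma^\pm$ be the Zariski closures of $\Ad G$ and
$\Ad G^\pm$ in $GL(\fg_\C)$. They are connected groups of automorphisms of
$\fg_\C$, defined over $\R$. We denote their Lie algebras by $\ga$ and
$\ga^\pm$, and the Lie algebras of their unipotent radicals by $\gn$ and
$\gu^\pm$. The group $\Gamma^\pm$ preserves $\fg^\pm_\C$ and $A^\pm_\C$.

We use three classical facts in characteristic zero. A linear Lie algebra
and its algebraic hull have the same derived algebra, and a subalgebra
generated by algebraic subalgebras is algebraic \cite[\S7]{Bo}. A connected
algebraic group has a Levi subgroup over its field of definition, and every
reductive subgroup is conjugate to a subgroup of it \cite{Mo}.

The first fact gives
\begin{equation}\label{derived}
[\ga,\ga]\subset\ad\fg_\C,\qquad[\ga^\pm,\ga^\pm]\subset\ad\fg^\pm_\C .
\end{equation}
The subspace $\ga^++\ga^-$ contains $\ad\fg_\C$, so it is a subalgebra of
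$\ga$. It is algebraic by the second fact. Hence $\ga=\ga^++\ga^-$.

\begin{lemma}\label{levi}
There is a connected reductive subgroup $L\subset\Gamma$ which fixes $f$
and whose Lie algebra $\gl$ satisfies
$$
\ga^\pm\subset\gl+\gu^\pm,\qquad[\gl,\gl]\subset\ad\gh_\C .
$$
In particular, $\ga=\gl+\gu^++\gu^-$.
\end{lemma}
\begin{proof}
Let $L^\pm$ be a Levi subgroup of $\Gamma^\pm$ defined over $\R$. By
complete reducibility it has a fixed point in the real affine space
$A^\pm$. By Lemma \ref{puk} we can conjugate $L^\pm$ so that this point is
$f$.

Let $D$ be the identity component of the stabilizer of $f$ in $\Gamma$,
with Lie algebra $\gd$, and let $L$ be a Levi subgroup of $D$. By
\eqref{derived},
$$
[\gd,\gd]\subset\gd\cap\ad\fg_\C=\ad\gh_\C\subset\ga^+\cap\ga^- .
$$
So $\gd\cap\ga^\pm$ is an ideal of $\gd$, and the identity component of
$D\cap\Gamma^\pm$ is normal in $D$. Choose $x_\pm\in D$ with
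$x_\pm L^\pm x_\pm^{-1}\subset L$. By normality, this conjugate still lies
in $\Gamma^\pm$. It is reductive and has the dimension of $L^\pm$, so it is
again a Levi subgroup of $\Gamma^\pm$. This gives
$\ga^\pm\subset\gl+\gu^\pm$.
\end{proof}

\subsection{The semisimple quotient.}
Choose a triangular decomposition $\gl=\gw^-+\gt+\gw^+$, where $\gt$ is the
Lie algebra of a maximal torus of $L$. Since
$\gw^\pm\subset[\gl,\gl]\subset\ga^+\cap\ga^-$, the spaces
$$
\gv^\pm=\gw^\pm+\gu^\pm\subset\ga^\pm
$$
are Lie algebras of unipotent groups, and $\ga=\gv^-+\gt+\gv^+$.

Derivations of $\fg$ preserve $\gr$, and derivations of $\bar\fg$ are
inner. So there is a homomorphism $\pi:\ga\to\bar\fg_\C$ with
$\pi(\ad X)=\bar X$. Its kernel is solvable by \eqref{derived}, hence it is
the radical of $\ga$. Thus $\pi$ identifies the derived algebra of the
reductive algebra $\ga'=\ga/\gn$ with $\bar\fg_\C$. Primes will denote
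images in $\ga'$.

\begin{lemma}\label{count}
We have $\gn\subset\gv^++\gv^-$. There is a subalgebra
$\gt_0\subset\gt\cap\ad\gh_\C$ which $\pi$ maps isomorphically onto a Cartan
subalgebra of $\bar\fg_\C$. The corresponding root system $\Delta$ has a
positive system $\Delta^+$ and a subsystem $\Delta_0=-\Delta_0$ such that
$$
\bar\gh_\C=\pi\gl=\pi\gt_0+\sum_{\alpha\in\Delta_0}\bar\fg_\alpha,\qquad
\pi\gu^\pm=\sum_{\alpha\in\Delta^+\setminus\Delta_0}\bar\fg_{\pm\alpha},
\qquad\bar\fg^\pm_\C=\bar\gh_\C+\pi\gu^\pm .
$$
\end{lemma}
\begin{proof}
Let $\ga'$ have rank $r$ and $\nu$ positive roots, so that
$\dim\ga'=r+2\nu$. A torus of $\ga'$ has dimension at most $r$, and a
unipotent subalgebra has dimension at most $\nu$. Since
$\ga'=(\gv^-)'+\gt'+(\gv^+)'$, all three bounds are attained and the sum is
direct. As $\gt\cap\gn=0$, it follows that $\gn\subset\gv^++\gv^-$ and that
$\gt$ is the Lie algebra of a maximal torus of $\Gamma$.

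Take a Levi subgroup of $\Gamma$ which contains this torus, and let $\gt_0$
be the intersection of $\gt$ with the derived algebra of this Levi
subgroup. Then $\pi$ maps $\gt_0$ isomorphically onto a Cartan subalgebra,
and $\pi\gt=\pi\gt_0$. By \eqref{derived}, $\gt_0\subset\ad\fg_\C$. Since
$\gt_0$ annihilates $f$, we get $\gt_0\subset\ad\gh_\C\subset\ga^\pm$.
Therefore $\gt_0$ normalizes $\gu^\pm$ as well as $\gw^\pm$.

Now $\pi\gv^+$ and $\pi\gv^-$ are maximal unipotent subalgebras, normalized
by $\pi\gt_0$, with zero intersection. So they are the sums of the positive
and of the negative root spaces for some positive system $\Delta^+$. Let
$\Delta_0$ be the set of roots of the semisimple subalgebra $\pi[\gl,\gl]$.
This subalgebra normalizes the unipotent subalgebra $\pi\gu^\pm$, and hence
meets it trivially. The formulas for $\pi\gl$ and $\pi\gu^\pm$ follow.

Finally, $\pi\gl=\pi\gt_0+\pi[\gl,\gl]\subset\bar\gh_\C$, and
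$\pi\gu^\pm=\pi[\gt_0,\gu^\pm]\subset\bar\fg_\C^\pm$ by \eqref{derived}.
Together with Lemma \ref{levi}, this gives
$\bar\fg^\pm_\C=\pi\gl+\pi\gu^\pm$. Then
$\bar\gh_\C\subset\bar\fg^+_\C\cap\bar\fg^-_\C=\pi\gl$.
\end{proof}

\subsection{Computation of the Ricci form and the structure theorem.}
We extend the Koszul form to $\ga=\ga^++\ga^-$ by
$$
\hat\psi(X)=\tr_{\fg_\C/\fg_\C^-}X\quad(X\in\ga^-),\qquad
\hat\psi(X)=-\tr_{\fg_\C/\fg^+_\C}X\quad(X\in\ga^+).
$$
The two formulas agree on $\ga^+\cap\ga^-$. Indeed, for $X$ in this
intersection, $X\cdot f$ vanishes on $\fg^+$ and on $\fg^-$, so it is zero.
Hence $X$ preserves the non-degenerate pairing $\omega$ between the
complexifications of $\fg^+/\gh\simeq\fg/\fg^-$ and
$\fg^-/\gh\simeq\fg/\fg^+$. By Lemma \ref{koszul},
$\hat\psi\circ\ad=\psi$.

The form $\hat\psi$ vanishes on $\gv^\pm$, because these subalgebras of
$\ga^\pm$ consist of nilpotent operators. By Lemma \ref{count} it vanishes
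on $\gn$, so it descends to $\ga'$. Its restriction to
$[\ga',\ga']\simeq\bar\fg_\C$ vanishes on all root spaces, and therefore
equals $\bar B(z,\cdot)$ for some $z\in\pi\gt_0$. We obtain
\begin{equation}\label{psiz}
\psi([X,Y])=\bar B(z,[\bar X,\bar Y]),\qquad X,Y\in\fg .
\end{equation}
Since $\bar\fg=[\bar\fg,\bar\fg]$, this formula determines $z$ and shows
that $z$ is real.

\begin{lemma}\label{positive}
The number $\alpha(z)$ is zero for $\alpha\in\Delta_0$, and it is a positive
rational number for $\alpha\in\Delta^+\setminus\Delta_0$.
\end{lemma}
\begin{proof}
Let $H_\alpha,E_\alpha,E_{-\alpha}$ be an $\mathfrak{sl}_2$-triple for
$\alpha$ in $[\ga',\ga']$. Then
$\alpha(z)=\frac12(\alpha,\alpha)\hat\psi(H_\alpha)$, and $(\alpha,\alpha)$
is a positive rational number. The form $\hat\psi$ vanishes on the
semisimple subalgebra $[\gl,\gl]\subset\ga^-$, which settles the case
$\alpha\in\Delta_0$.

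Let $\alpha\in\Delta^+\setminus\Delta_0$. Filter $\fg_\C$ by $\gr_\C$ and by
a composition series of the $\Gamma$-module $\gr_\C$. The successive
quotients $V_0=\bar\fg_\C,V_1,\dots,V_m$ are annihilated by $\gn$, so they
are $\ga'$-modules. The subalgebra $\fg_\C^-$ induces $\ga^-$-invariant
subspaces $W_i\subset V_i$. These are stable under $H_\alpha$ and
$E_{-\alpha}$, which are represented by elements of $\gt_0$ and $\gu^-$. We
have
$$
\hat\psi(H_\alpha)=\sum_i\tr_{V_i/W_i}H_\alpha=-\sum_i\tr_{W_i}H_\alpha .
$$
For $j>0$, the operator $E_{-\alpha}^j$ maps the $H_\alpha$-weight space of
weight $j$ in $V_i$ bijectively onto that of weight $-j$. So weight $-j$
occurs in $W_i$ at least as often as weight $j$, and $\tr_{W_i}H_\alpha$ is
a non-positive integer. For $i=0$ and $j=2$ the inequality is strict,
because $W_0=\bar\fg^-_\C$ contains $E_{-\alpha}$ but not $E_\alpha$. Hence
$\hat\psi(H_\alpha)$ is a positive integer.
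\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The formula for $\rho$ follows from Lemma \ref{koszul} and \eqref{psiz}.
Lemmas \ref{count} and \ref{positive} show that $z$ is hyperbolic with
rational eigenvalues, that its centralizer is $\bar\gh$, and that it defines
$\bar\fg^\pm$.

Return to the original pair $(G,H)$. The group $H$ preserves $\rho_o$, so
it fixes $z$, and the equivariant map $aH\mapsto\Ad_az$ is well defined.
Its differential at $o$ is the projection $\fg/\gh\to\bar\fg/\bar\gh$, which
sends $T_o^\pm$ onto $\bar\fg^\pm/\bar\gh$. The kernel of this projection is
$(\gh+\gr)/\gh$. This is the tangent space to the orbit of the radical, and
it is also the kernel of $\rho_o$ and of $\Ric_o$.
\end{proof}

\begin{cor}\label{nondeg}
A leaf-complete homogeneous para-K\"ahler manifold $G/H$ has non-degenerate
Ricci tensor if and only if $G$ is semisimple.
\end{cor}
\begin{proof}
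The Ricci tensor is non-degenerate exactly when $\gr\subset\gh$. For an
almost effective action this means $\gr=0$.
\end{proof}

\begin{cor}\label{unimod}
Every left-invariant para-K\"ahler metric on a unimodular Lie group is
Ricci-flat.
\end{cor}
\begin{proof}
By Proposition \ref{crit}, Theorem \ref{A} applies. The centralizer of $z$
is $\bar\gh=0$, so $z=0$ and $\rho=0$.
\end{proof}

\section{Complete homogeneous para-K\"ahler Einstein manifolds.}
\subsection{Einstein manifolds with complete leaves.}
\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{A}, a leaf-complete manifold is Ricci-flat exactly when the
orbits of the radical are open. Since $M$ is connected, this proves 2).

Let now $\lambda\ne0$. We first show that i) implies that $\fg$ is
semisimple. Suppose that a leaf of $T^+$ is complete; the case of $T^-$ is
symmetric. Apply Lemma \ref{puk} to the primitive $f=\psi/\lambda\in\fg^*$.
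It shows that the coadjoint orbit of $\psi$ contains $\psi+(\fg^+)^\perp$.

Let $\gi$ be an abelian ideal of $\fg$. For $X\in\gi\cap\fg^+$ the operator
$\ad X$ is nilpotent, so $\psi(X)=0$ by Lemma \ref{koszul}. Hence some
element of $\psi+(\fg^+)^\perp$ vanishes on $\gi$. Since $\gi$ is an ideal,
the whole orbit vanishes on $\gi$. Thus
$\lambda\omega(\gi,\fg)=-\psi([\gi,\fg])=0$, which means $\gi\subset\gh$.
The action is almost effective, so $\gi=0$ and $\fg$ is semisimple.

If $\fg$ is semisimple, then $G$ is unimodular, and by Theorem \ref{HDKN}
the Killing form is non-degenerate on $\gh$. So both i) and iv) imply iii).
Proposition \ref{crit} gives iii)$\Rightarrow$ii), and ii)$\Rightarrow$i) is
clear. Finally, assume ii). Then $\fg$ is semisimple, and by Theorem
\ref{A} the manifold $M$ covers the orbit of $z$ with its natural
para-complex structure. So $M$ is standard.
\end{proof}

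\subsection{Geodesics of a standard manifold.}
Let $M=G/H$ be standard, let $B$ be the Killing form of $\fg$, and let
$\gm=\gh^\perp$. By \eqref{psiz} we have $\psi=B(z,\cdot)$. Denote by
$\Phi=K\circ\ad z=|\ad z|$ the operator on $\gm$ which acts as $|c|$ on the
eigenspace of $\ad z$ with eigenvalue $c$. It is $B$-symmetric, it commutes
with $\ad\gh$, and its eigenvalues are positive rational numbers. The
equation $\omega=\rho/\lambda$ gives
$$
g_o(X,Y)=-\lambda^{-1}B(\Phi X,Y),\qquad X,Y\in\gm .
$$

Write a curve as $\gamma(t)=a(t)\cdot o$ with $v=a^{-1}a'\in\gm$, and put
$p=\Phi v$. The curve is a geodesic if and only if $g(\gamma',Y^*)$ is
constant for all $Y\in\fg$, that is, if $\Ad_ap$ is constant. This is the
{\bf Euler equation}
\begin{equation}\label{euler}
p'=[p,\Phi^{-1}p].
\end{equation}
The right-hand side lies in $\gm$, since $\Phi\circ\ad Y$ is skew-symmetric
for $Y\in\gh$. So $M$ is geodesically complete if and only if all solutions
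of \eqref{euler} in $\gm$ are defined on $\R$. The equation splits according
to the simple ideals of $\fg$, and from now on we assume that $\fg$ is
simple.

Choose a maximal $\R$-diagonalizable abelian subalgebra $\gc$ containing
$z$. Let $\Sigma\subset\gc^*$ be the restricted root system; it is
irreducible, but possibly non-reduced. Choose simple roots which are
non-negative on $z$. If $m_\alpha$ is the multiplicity of $\alpha$, Lemma
\ref{koszul} gives
\begin{equation}\label{zformula}
B(z,X)=\sum_{\alpha(z)>0}m_\alpha\,\alpha(X),\qquad X\in\gc .
\end{equation}

\begin{lemma}\label{two}
If the eigenvalues of $\Phi$ belong to $\{c,2c\}$ for some $c>0$, then $M$
is geodesically complete.
\end{lemma}
\begin{proof}
Write $p=p_1+p_2$ with $\Phi p_j=jc\,p_j$. Then
$[p,\Phi^{-1}p]=-\frac1{2c}[p_1,p_2]$. This is a sum of eigenvectors of
$\ad z$ whose eigenvalues are odd multiples of $c$, hence equal to $\pm c$.
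So $p_2$ is constant, and $p_1$ satisfies a linear equation with constant
coefficients.
\end{proof}

\begin{lemma}\label{G2}
In case {\rm c)} of Theorem \ref{C}, $M$ covers a symmetric space. In
particular, it is geodesically complete.
\end{lemma}
\begin{proof}
We use the classical transitive action of $G_2$ on the five-dimensional
quadric \cite{On}. The algebra $\fg$ is the split algebra of type $G_2$ over
$\mathbb F=\R$ or $\C$. It preserves a non-degenerate quadratic form on
$\mathbb F^7$. The subalgebras $\fg^+$ and $\fg^-$ are the stabilizers of
the highest and of the lowest weight line. These two lines are isotropic
and not orthogonal to each other.

Let $N$ be the connected component of this pair in the manifold of all
pairs of non-orthogonal isotropic lines. It is a standard manifold of the
orthogonal group, and it is a symmetric space. Its leaves are obtained by
fixing one of the two lines. We have
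$\dim_{\mathbb F}N=10=\dim_{\mathbb F}\fg/\gh$, so the $G$-orbit $O$ of our
pair is open in $N$. The Einstein structure induced on $O$ has the same
subalgebras $\fg^\pm$ as $M$. By Lemma \ref{koszul}, the two metrics agree
up to a constant factor. By Theorem \ref{B}, $O$ is leaf-complete, so it
contains every leaf of $N$ which it meets. Any two points of $N$ are joined
by a finite chain of leaves, and therefore $O=N$.
\end{proof}

\begin{lemma}\label{blow}
Let $\beta_1,\beta_2\in\Sigma$ be positive on $z$, with
$\beta_1-\beta_2\notin\Sigma$. Suppose that their Cartan matrix has type
$B_2$, or that it has type $A_2$ and $\beta_1(z)\ne\beta_2(z)$. Then $M$ is
not geodesically complete.
\end{lemma}
\begin{proof}
Choose $\mathfrak{sl}_2$-triples $(H_i,E_i,F_i)$ with $H_i\in\gc$,
$E_i\in\fg_{\beta_i}$ and $F_i\in\fg_{-\beta_i}$. Since
$[E_1,F_2]=[E_2,F_1]=0$, the representation theory of $\mathfrak{sl}_2$
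gives the Serre relations. So these elements generate a split simple
subalgebra $\gs$ of type $A_2$ or $B_2$. The operator $\ad z$ acts on $\gs$
as an element of its split Cartan subalgebra. Hence $\gs\cap\gm$ is
invariant under $\Phi$ and under the flow of \eqref{euler}.

Fix arbitrary signs $\varepsilon_1,\varepsilon_2,\varepsilon_3$. Let $U$ be
a real vector space with an orthogonal basis $u_1,u_2,u_3$ such that
$\langle u_i,u_i\rangle=\varepsilon_i$. We shall embed
$\go=\mathfrak{so}(U)=\Lambda^2U$ as a subalgebra of $\gs$ contained in
$\gm$, in such a way that
\begin{equation}\label{bij}
\Phi^{-1}(u_i\wedge u_j)\equiv b_{ij}\,u_i\wedge u_j
\quad\text{modulo the centralizer of }\go ,
\end{equation}
where $b_{12},b_{13},b_{23}$ are distinct and do not depend on the signs.

{\it Type $A_2$.} Identify $\gs$ with $\mathfrak{sl}(U)$ so that $z$ acts as
$\mathrm{diag}(z_1,z_2,z_3)$. Then \eqref{bij} holds with
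$b_{ij}=|z_i-z_j|^{-1}$. These numbers are the reciprocals of $\beta_1(z)$,
$\beta_2(z)$ and $\beta_1(z)+\beta_2(z)$, so they are distinct.

{\it Type $B_2$.} Add to $U$ two orthogonal vectors $w_1,w_2$ with
$\langle w_i,w_i\rangle=-\varepsilon_i$. The orthogonal algebra of the
resulting five-dimensional space is split. We identify it with $\gs$ so
that $z$ acts as the operator
$$
u_i\mapsto x_iw_i,\qquad w_i\mapsto x_iu_i\quad(i=1,2),\qquad u_3\mapsto0 .
$$
Here $x_1-x_2$ and $x_2$ are the values on $z$ of the long and of the short
simple root. So $x_1>x_2>0$, and both numbers are rational. Computing
$(\ad z)^2$, we find that $\Phi$ has the eigenvalue $x_i$ on $u_i\wedge u_3$
and the eigenvalue $x_1\pm x_2$ on $u_1\wedge u_2\pm w_1\wedge w_2$. Since
$w_1\wedge w_2$ centralizes $\go$, formula \eqref{bij} holds with
$$
b_{13}=\frac1{x_1},\qquad b_{23}=\frac1{x_2},\qquad
b_{12}=\frac{x_1}{x_1^2-x_2^2}.
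$$
Clearly $b_{13}$ is smaller than the other two numbers. The equality
$b_{12}=b_{23}$ would give $x_1^2-x_1x_2-x_2^2=0$, which is impossible
because $x_1/x_2$ is rational.

In both cases, let $b_{ij}$ be the middle one of the three numbers, let $k$
be the remaining index, and take
$\varepsilon_i=\varepsilon_j=-\varepsilon_k$. Up to sign, the three
bivectors then form a basis $X_1,X_2,X_3$ of $\go\simeq\mathfrak{sl}_2(\R)$
with $X_1=\pm u_i\wedge u_j$ and
$$
[X_1,X_2]=X_3,\qquad[X_1,X_3]=-X_2,\qquad[X_2,X_3]=-X_1 .
$$
Denote the corresponding coefficients in \eqref{bij} by $b_1,b_2,b_3$. By
\eqref{bij}, the Euler vector field is tangent to $\go$. For
$p=\sum y_lX_l$, equation \eqref{euler} becomes
$$
y_1'=(b_2-b_3)y_2y_3,\qquad y_2'=(b_1-b_3)y_1y_3,\qquad
y_3'=(b_2-b_1)y_1y_2 .
$$
Since $b_1$ lies strictly between $b_2$ and $b_3$, the three coefficients
have the same sign. A real rescaling of the variables makes them all equal
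to $1$. The rescaled system has the solution $y_1=y_2=y_3=(1-t)^{-1}$, which
does not extend to $t=1$.
\end{proof}

\subsection{The classification theorem.}
\begin{proof}[Proof of Theorem \ref{C}]
A geodesically complete manifold is leaf-complete, so it is standard by
Theorem \ref{B}. As explained above, we may assume that $\fg$ is simple.

If $\Sigma=G_2$, let $\alpha_1$ be the short and $\alpha_2$ the long simple
root. Their marks are $3$ and $2$. If $\Pi^1=\{\alpha_1\}$, Lemma \ref{G2}
applies. If $\Pi^1=\{\alpha_2\}$, Lemma \ref{two} applies. If both roots are
crossed, Lemma \ref{blow} applies to the long roots $\alpha_2$ and
$3\alpha_1+\alpha_2$. This proves the theorem for $G_2$, and we now exclude
this case.

Suppose that $M$ is complete. We claim that
\begin{equation}\label{star}
\alpha,\beta,\alpha+\beta\in\Sigma,\quad\alpha(z)>0,\quad\beta(z)>0
\quad\Longrightarrow\quad\alpha(z)=\beta(z).
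\end{equation}
Otherwise $\alpha$ and $\beta$ are linearly independent, and the roots in
their span form a system of type $A_2$, $B_2$ or $BC_2$. On this system $z$
takes at least three distinct positive values. In type $A_2$, Lemma
\ref{blow} applies to $\alpha,\beta$. In the other two types, choose the
usual coordinates $e_1,e_2$ so that $e_1(z)\ge e_2(z)\ge0$. If one of these
inequalities were an equality, there would be at most two positive values.
So Lemma \ref{blow} applies to $e_1-e_2$ and $e_2$. In each case $M$ is
incomplete, which proves \eqref{star}.

Let $c$ be the largest value of a simple root on $z$. Start from a simple
root with value $c$ and pass to the highest root by adding one simple root
at a time, so that all partial sums are roots. When a crossed root is
added, \eqref{star} shows that both this root and the current partial sum
have value $c$. All later partial sums have value at least $2c$, so this
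happens at most once. Hence either a) holds, or $\Pi^1$ consists of two
roots with mark $1$ which take the same value on $z$. Conversely, in both
situations $M$ is complete by Lemma \ref{two}.

It remains to decide when two crossed roots with mark $1$ take the same
value. Two such roots exist only in types $A_r$, $D_r$ and $E_6$, where all
multiplicities $m_\alpha$ are equal. If a diagram automorphism exchanges
the two roots, their values agree by \eqref{zformula}. This covers $E_6$
and the pair $\{\alpha_{r-1},\alpha_r\}$ in $D_r$. For the pair
$\{\alpha_i,\alpha_j\}$ in $A_r$ with $i<j$, formula \eqref{zformula} gives
values in the ratio $j:(r+1-i)$. They agree only if $i+j=r+1$. For the pairs
$\{\alpha_1,\alpha_{r-1}\}$ and $\{\alpha_1,\alpha_r\}$ in $D_r$, the ratio
is $r:(2r-4)$, and the values agree only if $r=4$. In these cases too a
diagram automorphism exchanges the two roots. Thus the values agree exactly
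in case b).
\end{proof}

\subsection{Examples.}\label{examples}
\mbox{}\smallskip

\noindent{\bf Complete and incomplete standard manifolds.}
The standard manifold of $SL(m,\R)$ whose stabilizer consists of block
diagonal matrices, with $\fg^+$ block upper triangular, is geodesically
complete exactly when there are two blocks, or three blocks of sizes
$(p,q,p)$. In particular, the regular hyperbolic orbit is complete for
$m\le3$ and incomplete for $m\ge4$. Of the three $G_2$-manifolds computed
in \cite{AMT}, the two of dimension $10$ are complete and the one of
dimension $12$ is not. All these manifolds are leaf-complete.
\smallskip

\noindent{\bf A fibration which is not a metric product.}
Let $\gs$ be semisimple with Killing form $B$. Let $z_0\neq0$ be a
hyperbolic element with centralizer $\gs_0$ and parabolic subalgebras
$\gs^\pm$. With $\epsilon^2=0$, put
$$
\fg=\gs+\epsilon\gs,\qquad\fg^\pm=\gs^\pm+\epsilon\gs^\pm,\qquad
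f(X+\epsilon Y)=B(z_0,Y).
$$
These data define an invariant para-K\"ahler structure on the tangent
bundle of the orbit of $z_0$, with $\gh=\gs_0+\epsilon\gs_0$. The algebra
$\fg$ is unimodular, and the invariant form $B(X,Y')+B(Y,X')$ is
non-degenerate on $\gh$. So Proposition \ref{crit} applies. The fibration
of Theorem \ref{A} is the bundle projection, and its fibres are totally
isotropic.
\smallskip

\noindent{\bf Both foliations are needed in Theorem \ref{A}.}
Let $V=\R^2$. The open subset $(V\setminus0)\times V^*$ of the flat
para-K\"ahler space $V\times V^*$ is homogeneous under $SL(V)\ltimes V^*$.
The leaves $\{x\}\times V^*$ are complete and the Ricci tensor is zero, but
the radical is not transitive.
\smallskip

\noindent{\bf A unimodular solvable group with $\lambda\neq0$.}
Let $N$ be the standard manifold of $SL(4,\R)$ which consists of the pairs
$([x],[\xi])\in P(\R^4)\times P(\R^{4*})$ with $\xi(x)\ne0$. Let $S$ be the
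group of upper triangular matrices in $SL(4,\R)$ with positive diagonal.
The orbit $M=S\cdot o$ of the point $o=([e_4],[e^1+e^4])$ is open in $N$.
The stabilizer of $o$ contains the matrices $\mathrm{diag}(1,t,t^{-1},1)$,
$t>0$, on which the character $\det\Ad$ of $S$ takes the value $t^2$. Hence
the kernel $G$ of this character is still transitive on $M$.

Thus $M$ is a para-K\"ahler Einstein manifold with non-zero scalar
curvature which is homogeneous under a unimodular solvable group. By
Theorem \ref{B}, none of its leaves is complete. This shows that the
completeness assumption cannot be dropped, and that neither can the
condition on $\gh$ in Theorem \ref{B} iii) and in Proposition \ref{crit}.

\end{document}
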